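\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf On the Davey-Stewartson hierarchy: well-posedness in all orders and deformations of spheres and tori}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yi and Liao obtained the Davey-Stewartson (DS) hierarchy from two scalar pseudo-differential operators, as a family of formal compatibility conditions. We prove that every flow of its DS II reductions, of any order, focusing or defocusing, is locally well-posed for large data on the plane and on every flat torus, and that the local flows commute. Each focusing flow deforms every smooth immersed sphere in $\R^4$, and every smooth immersed torus with trivial normal bundle, preserving the Willmore functional.
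\end{abstract}

\section{Introduction}

The DS II (Davey-Stewartson) equation \cite{DS}
\begin{equation}\label{ds2}
p_t=i(p_{zz}+p_{\bar z\bar z})-2i\sigma(h+\bar h)p,\qquad h_{\bar z}=(|p|^2)_z,\quad \sigma=\pm1,
\end{equation}
and the mNV (modified Novikov-Veselov) equation
\begin{equation}\label{mnv}
p_t=2\,\mathrm{Re}\left(p_{zzz}+3hp_z+\tfrac32h_zp\right),\qquad p=\bar p,
\end{equation}
are the first nonlinear members of a hierarchy attached to the two-dimensional Dirac operator. The sign $\sigma=-1$ is called focusing.

The algebra of this hierarchy is well understood. It is part of the two-component KP hierarchy \cite{KvdL}, and related hierarchies have been built from operators with two derivations \cite{GHW}. Yi and Liao \cite{YL} started from two scalar pseudo-differential operators $L,\hat L$. Their theorem identifies the compatibility condition of the associated linear system with
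\begin{equation}\label{yl}
p_{t_{mn}}=A_m(p)-B_n^*(p),\qquad q_{t_{mn}}=B_n(q)-A_m^*(q),
\end{equation}
where $A_m=(L^m)_+$, $B_n=(\hat L^n)_+$, the subscript $+$ denotes the differential part and $*$ the formal transpose. The theorem does not say that (\ref{yl}) or the linear system can be solved.

The analytic theory has concentrated on orders two and three. For DS II on the plane, Ghidaglia and Saut \cite{GS} proved local well-posedness, and Nachman, Regev and Tataru \cite{NRT} proved global well-posedness in the defocusing case. For DS II on tori see \cite{Godet,LZ}. The third order flow on the plane was treated locally by Angelopoulos \cite{Ang} and, in the defocusing case, globally by Nachman, Perry and Tataru \cite{NPT}. The scattering transform of \cite{NRT,NPT} also linearizes the higher defocusing flows on the plane, but it does not cover periodic data or large focusing data. The flow of order $m$ has $m-2$ derivatives in its nonlinearity and, from $m=4$ on, nested singular integrals. On a torus there is no local smoothing to recover these derivatives. Already for the fourth order NLS flow on the circle, direct contraction arguments fail \cite{Adams}.

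This gap matters in geometry. Konopelchenko and Landolfi \cite{Kono,KL} used the focusing flows to deform surfaces in $\R^4$. Taimanov \cite{T06} asked when these deformations take tori to tori and preserve the Willmore functional. He answered both questions for orders two and three, taking the existence of the deformation as an assumption. Do the flows of all orders exist, and which closed surfaces do they move?

In this paper we answer these questions for short times. Theorem 1 gives well-posedness in every order, with no smallness or spectral assumption. Theorem 2 solves the linear system and constructs the deformations of spheres and tori. To our knowledge, such deformations in arbitrary order were previously available only for special surfaces, such as finite-gap tori and surfaces of revolution.

The main step is Lemma 3. It conjugates the linearization of any flow, at any potential, to a skew-adjoint Fourier multiplier modulo a bounded operator. Two known ideas are combined there. Products of wave functions solve linearized soliton equations, as used by Krichever \cite{Kri} for two-dimensional periodic problems. Pseudo-differential changes of unknown can remove a loss of derivatives, as in Chihara and Onodera \cite{CO}. We need only truncated formal wave functions, so no spectral theory enters. Examples and reductions are given in Section 4.

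\section{The Davey-Stewartson hierarchy and its Cauchy problem}

Let $M$ be $\C$ or a flat torus $\C/\Lambda$, with $z=x+iy$, $\partial=\partial_z$ and $\db=\partial_{\bar z}$. The variable $\hat z$ of \cite{YL} is $\bar z$ here. We write
\[
\cF v(\xi)=\int_M e^{-\xi z+\bar\xi\bar z}\,v\,dx\,dy,
\]
where $\xi$ runs over $\C$ or over the dual lattice. The support of $\cF v$ is called the spectrum of $v$. Let $J$, $\Pi=\partial\db^{-1}$ and $\bar\Pi=\db\partial^{-1}$ be the multipliers with symbols $(1+|\xi|^2)^{1/2}$, $-\xi/\bar\xi$ and $-\bar\xi/\xi$, the last two being $0$ at $\xi=0$. Put $\|v\|_s=\|J^sv\|_{L^2}$ and $H^\infty=\bigcap_sH^s(M)$.

On a torus, $\langle f\rangle$ is the mean of $f$, and $Gf$ is the solution of $\db Gf=f-\langle f\rangle$ with mean zero. On the plane, $\langle f\rangle=0$ and $G$ is convolution with $1/(\pi z)$. If $f$ is a sum of products of two $H^\infty$ functions, then in both cases $Gf$ is bounded with all its derivatives, and
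\[
\db Gf=f-\langle f\rangle,\qquad \partial Gf=\Pi f .
\]

We first fix the constants of integration in $L$. For $p,q\in H^\infty$ the equation
\begin{equation}\label{ric}
\lambda w+w_z+w\,\Pi(pw)=q,\qquad w=\sum_{j\ge1}w_j\lambda^{-j},
\end{equation}
determines $w_1=q$, $w_2=-q_z,\dots$ recursively. Set $h_j=\Pi(pw_j)$, $c_j=\langle pw_j\rangle$, $c(\lambda)=\sum c_j\lambda^{-j}$, and define $S=1+O(\partial^{-1})$ and $L$ by
\begin{equation}\label{L}
\varphi=e^{\lambda z+c(\lambda)\bar z+G(pw)}=Se^{\lambda z},\qquad
L=S\partial S^{-1}=\partial+\sum_{j\ge1}u_j\partial^{-j}.
\end{equation}
We have $L\varphi=\lambda\varphi$ and $\varphi_z=(\lambda+\sum h_j\lambda^{-j})\varphi$. Hence the $u_j$ are polynomials without constant term in the $h_i$ and their $z$-derivatives, and they lie in $H^\infty$.

Let $a,b$ be polynomials with $a(0)=b(0)=0$. A hat denotes the result of exchanging $z\leftrightarrow\bar z$, $p\leftrightarrow q$, $a\leftrightarrow b$ and the two components of vectors. With $A=a(L)_+$ and $B=b(\hat L)_+$, the general flow of the hierarchy is
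\begin{equation}\label{flow}
(p,q)_t=F_{a,b}(p,q):=\big(A(p)-B^*(p),\ B(q)-A^*(q)\big).
\end{equation}
Here $A(p)$ is a function, while $Ap$ will denote a composition of operators. The linear system of \cite{YL} is $DX=0$, $X_t=\cA X$, where
\[
D=\begin{pmatrix}\db&-p\\-q&\partial\end{pmatrix},\qquad
\cA=\begin{pmatrix}A&(\db^{-1}pB)_+\\(\partial^{-1}qA)_+&B\end{pmatrix}.
\]
We also need
\[
\cB=\begin{pmatrix}A&(Ap\partial^{-1})_+\\(Bq\db^{-1})_+&B\end{pmatrix},\qquad
U(v_1,v_2)=\begin{pmatrix}0&v_1\\v_2&0\end{pmatrix}.
\]

Suppose that $q=\sigma\bar p$ and $b=\bar a$, the polynomial with conjugate coefficients. Conjugation of (\ref{ric}) gives $\hat w_j=\sigma\bar w_j$, so that
\begin{equation}\label{real}
\hat c_j=\bar c_j,\qquad B=\bar A .
\end{equation}
Then (\ref{flow}) reduces to the single equation
\begin{equation}\label{main}
p_t=F(p):=A(p)-\bar A^*(p).
\end{equation}
For $a=\lambda^m$ this is the flow $t_{mm}$ of (\ref{yl}).

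\head{Theorem 1.} {\it Let $M$ be the plane or a flat torus, $\sigma=\pm1$, $m\ge1$, $\deg a\le m$ and $s_0=6m+2$.

(i) For $s\ge s_0$ and $p_0\in H^s$, equation (\ref{main}) has a unique solution $p\in C([-T,T];H^s)$ with $p(0)=p_0$. The time $T>0$ depends only on $M$, $m$ and upper bounds for $\|p_0\|_{s_0}$ and for the coefficients of $a$. The solution depends continuously on $p_0$ in these spaces.

(ii) If $p_0\in H^\infty$, the solution is a smooth $H^\infty$-valued function of $t$ and of any finitely many parameters on which $p_0$ and $a$ depend smoothly.

(iii) The local flows on $H^\infty$ given by any two polynomials commute. They conserve $\|p\|_0$ and all the $c_j$.}

\head{Remark 1.} The restriction $b=\bar a$ is necessary. The linear terms show that no other flow (\ref{flow}) preserves $q=\sigma\bar p$. Moreover, every other flow is ill-posed as a system. For $q=0$ it reads $\cF p_t=(a(\xi)-b(\bar\xi))\cF p$. The real part of this symbol is $\mathrm{Re}\,(a-\bar b)(\xi)$, which grows at least linearly in an open sector. Data of size $e^{-|\xi_n|^{1/2}}$ with spectrum near points $\xi_n\to\infty$ of that sector tend to $0$ in $H^\infty$, while the $L^2$ norms of the solutions tend to infinity for each $t>0$. This applies to all $t_{mn}$ with $m\ne n$.

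\medskip
The proof rests on five lemmas. The first two are algebraic, and $p,q,a,b$ are independent in them. They are versions of known facts: (\ref{triple}) is the theorem of \cite{YL} written as a Manakov triple, and formal commutativity is known from the KP hierarchy. We prove them because the normalization (\ref{L}) matters.

Let $\cR$ be the ring $C_b^\infty(\C)$ of functions bounded with all derivatives if $M=\C$, and $C^\infty(M)[\bar z]$ if $M$ is a torus. It contains the coefficients of $S$. Its holomorphic elements are constant. On the plane this is Liouville's theorem. On a torus, if $\sum_{i\le n}f_i\bar z^i$ is holomorphic, then $f_n$ is constant and $nf_n=-\langle\db f_{n-1}\rangle=0$.

\head{Lemma 1.} {\it We have
\begin{equation}\label{triple}
D\cA-\cB D=U(F_{a,b}).
\end{equation}
There are formal solutions of $D\Phi=0$ and $D^*\Psi=0$,
\begin{equation}\label{waves}
\Phi=e^{\lambda z+c(\lambda)\bar z}\sum_{j\ge0}\Phi_j\lambda^{-j},\qquad
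\Psi=e^{-\lambda z-c(\lambda)\bar z}\sum_{j\ge0}\Psi_j\lambda^{-j},
\end{equation}
with $\Phi_0=\Psi_0=(1,0)^T$, such that the entries of $\Phi_j,\Psi_j$ are differential polynomials in $p$, $w_i$, $G(pw_i)$ with $i\le j$, and
\begin{equation}\label{eig}
(\cA-a(\lambda))\Phi=O(\lambda^{-1})e^{\lambda z},\qquad
(\cB^*-a(\lambda))\Psi=O(\lambda^{-1})e^{-\lambda z}.
\end{equation}
Every solution of the Dirac equation with entries in $\cR((\lambda^{-1}))e^{\lambda z}$ equals $\gamma(\lambda)\Phi$ for some $\gamma\in\C((\lambda^{-1}))$. The hatted statements hold as well.}

\head{Proof.} Put $\psi=w\varphi$ and $\Phi=(\varphi,\psi)^T$. By (\ref{ric}) and (\ref{L}), $\varphi_{\bar z}=p\psi$ and $\psi_z=q\varphi$. For formal series these two equations are equivalent to
\[
\psi=\partial^{-1}q\varphi,\qquad \varphi_{\bar z}=R\varphi,\qquad R=p\partial^{-1}q .
\]
Since $R$ has order $-1$, the leading coefficient of the first component of any solution is holomorphic, hence constant. Subtracting a multiple of $\Phi$ and repeating proves the uniqueness statement.

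From $S_{\bar z}=RS$ we get the structure equation $L_{\bar z}=[R,L]$ of \cite{YL}, and so $A_{\bar z}=[R,A]_+$. For $b=0$,
\[
D\cA-\cB D=\begin{pmatrix}A_{\bar z}-[R,A]_+&Ap-(Ap\partial^{-1})_+\partial\\
\partial(\partial^{-1}qA)_+-qA&0\end{pmatrix}
=\begin{pmatrix}0&A(p)\\-A^*(q)&0\end{pmatrix}.
\]
Adding the hatted identity gives (\ref{triple}).

Next put $\chi=(S^*)^{-1}e^{-\lambda z}$, $\eta=-\partial^{-1}p\chi$ and $\Psi=(\chi,\eta)^T$. Then $\chi_{\bar z}=-R^*\chi=-q\eta$ and $\eta_z=-p\chi$, which is $D^*\Psi=0$. Also $L^*\chi=\lambda\chi$. The form (\ref{waves}) follows from $S=S_0e^{\bar zc(\partial)}$, where $S_0$ has the symbol $e^{G(pw)}$.

The first column of $\cA$ is the differential part of $(1,\partial^{-1}q)^Ta(L)$, and the latter sends $\varphi$ to $a(\lambda)\Phi$. The first column of $\cB^*$ is the differential part of $(1,-\partial^{-1}p)^Ta(L^*)$, which sends $\chi$ to $a(\lambda)\Psi$. The second columns contain only $\db$ and act on $\psi$ and $\eta$, which have order $\lambda^{-1}$. This proves (\ref{eig}).\done

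\head{Lemma 2.} {\it The vector fields $F_{a,b}$ on $H^\infty\times H^\infty$ commute. They annihilate the functionals $c_j$ and $\int pq$.}

\head{Proof.} Let $\delta$ be the derivative along $F_{a,b}$. By (\ref{triple}), $\delta D=\cB D-D\cA$, so $D(\delta\Phi-\cA\Phi)=0$. Lemma 1 gives
\[
\delta\Phi=\cA\Phi+\gamma\Phi,\qquad \gamma=-a(\lambda)+O(\lambda^{-1}),
\]
with $\gamma$ independent of $z,\bar z$. On a torus, divide the first component by $\varphi$. All terms except $\bar z\,\delta c$ are then periodic, so $\delta c=0$. The identity $\delta\int pq=0$ is an integration by parts in (\ref{flow}).

For two such derivations,
\[
[\delta_1,\delta_2]\Phi=\mathcal C\Phi+(\delta_1\gamma_2-\delta_2\gamma_1)\Phi,\qquad
\mathcal C=\delta_1\cA_2-\delta_2\cA_1+[\cA_2,\cA_1].
\]
Hence $\mathcal C\Phi=O(\lambda^{-1})e^{\lambda z}$. After subtracting a left multiple of $D$, we may assume that the first column of $\mathcal C$ contains only $\partial$ and the second only $\db$. A nonzero first column would contribute a nonnegative power of $\lambda$, so this column vanishes. The same argument with $\hat\Phi$ removes the second column. Thus $[\delta_1,\delta_2]$ multiplies $\Phi$ by a scalar and annihilates $w=\psi/\varphi$, and in particular $w_1=q$. By symmetry it annihilates $p$.\done

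From now on $q=\sigma\bar p$, $b=\bar a$ and $U(v)=U(v,\sigma\bar v)$. A prime denotes the real-linear derivative with respect to $p$. All constants may depend on $M$, $m$ and a bound for the coefficients of $a$.

Let $\cQ$ be the span of the expressions formed from $p,q$ by products, $\partial$, $\db$, $\Pi$ and $\bar\Pi$. Give weight $1$ to $p,q,\partial,\db$, weight $0$ to $\Pi,\bar\Pi$ and weight $-1$ to $G$. Then $w_j,\Phi_j,\Psi_j$ have weight $j$, and $u_j,c_j$ have weight $j+1$. Consequently $F$ and the nonconstant parts of the coefficients of $\cA,\cB$ lie in $\cQ$ and have at most $m$ derivatives in each term.

An element of $\cQ$ with at most $d$ derivatives is a continuous polynomial map $H^{s+d}\to H^s$ for $s\ge2$, since $H^s$ is an algebra. Taylor's formula and interpolation give
\begin{equation}\label{quad}
\|F(\rho+v)-F(\rho)-F'(\rho)v\|_0\le C\|v\|_{m+2}^2\le C\|v\|_0
\end{equation}
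for $\rho,v$ in a bounded subset of $H^{2m+4}$. Suppose $\alpha\in\cQ$ has at most $m$ derivatives. Each term of $\alpha'(\rho)v$ arises from $v$ or $\bar v$ by at most $m$ differentiations, by $\Pi,\bar\Pi$, and by multiplication with expressions in $\rho$ of the same kind. Therefore, for integers $s\ge0$,
\begin{equation}\label{weak}
\|\alpha'(\rho)v\|_{s-m}\le C(\|\rho\|_{s+2m+2})\,\|v\|_s .
\end{equation}

\head{Lemma 3.} {\it Put $r=4m+2$, and fix an integer $s\ge0$ and $K>0$. To each $\rho\in H^\infty$ with $\|\rho\|_{s+r}\le K$ one can assign a real-linear operator $W_\rho$ on $H^\infty$ and a multiplier $\Omega_\rho$, with purely imaginary symbol of polynomial growth, such that the following hold with $C=C(s,K)$.

(a) $\|(W_\rho-1)v\|_{s+1}\le C\|v\|_s$, and $\|(W_\rho-1)v\|_{n}\le\frac14\|v\|_{n}$ for integers $|n|\le s+m$.

(b) $\|W_\rho F'(\rho)v-\Omega_\rho W_\rho v\|_s\le C\|v\|_s$.

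(c) Along a $C^1$ curve of such $\rho$, $\|(\partial_tW_\rho)v\|_s\le C\|\rho_t\|_{s+r}\|v\|_s$.

(d) There is $n_0\ge m+1$, depending only on $m$, with this property: if $\rho$ has spectrum in $|\xi|\le\nu$ and $v$ has spectrum in $\nu_1\le|\xi|\le\nu_2$, then $W_\rho v$ has spectrum in $\nu_1-n_0\nu\le|\xi|\le\nu_2+n_0\nu$.}

\head{Proof.} We evaluate all objects at $p=\rho$. Let $N=2m$ and $c^N(\lambda)=\sum_{j\le N}c_j\lambda^{-j}$. For $\lambda\in\C\setminus\{0\}$ put
\[
\Psi^N=e^{-\lambda z-c^N(\lambda)\bar z}\sum_{j=0}^N\Psi_j\lambda^{-j},\qquad
\hat\Phi^N=e^{\bar\lambda\bar z+\overline{c^N(\lambda)}\,z}\sum_{j=0}^N\hat\Phi_j\bar\lambda^{-j}.
\]
By (\ref{real}), the second function is the truncation of $\hat\Phi$ at the parameter $\bar\lambda$. Truncation changes $c$ and the amplitudes by terms of degree at most $-N-1$, and a differential operator of order $n$ raises the degree by at most $n$. Lemma 1 therefore gives
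\begin{equation}\label{trunc}
\begin{aligned}
D^*\Psi^N&=[\lambda^{-N}],&\qquad(\cB^*-a(\lambda))\Psi^N&=[\lambda^{-1}],\\
D\hat\Phi^N&=[\bar\lambda^{-N}],&(\cA-\overline{a(\lambda)})\hat\Phi^N&=[\bar\lambda^{-1}].
\end{aligned}
\end{equation}
Here $[\lambda^{-n}]$ stands for the corresponding exponential times a Laurent polynomial of degree at most $-n$.

Call a function $\beta$ \emph{controlled} if it is a polynomial, fixed by $m$, $a$ and $\sigma$, in the following quantities: $c_j$ and $G(pw_j)$ for $j\le N$, their conjugates, and elements of $\cQ$ with at most $3m$ derivatives. Then $\|\beta\|_{C^{s+m}}\le C$, so multiplication by $\beta$ is bounded on $H^n$ for $|n|\le s+m$. By the count of weights, $\Psi_j$ and $\hat\Phi_j$ for $j\le N$ are controlled, together with their derivatives up to order $m+1$. So are the coefficients in (\ref{trunc}).

For $\kappa=\kappa(s,K)$ large and $|\xi|\ge\kappa$, the contraction principle gives a unique $\lambda=\lambda(\xi)$ with
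\[
\xi=\lambda-\overline{c^N(\lambda)},\qquad|\lambda-\xi|\le1 .
\]
It depends smoothly on $c_1,\dots,c_N$, with first derivatives bounded uniformly in $\xi$. For this $\lambda$ the product of the two exponentials is $e^{-\xi z+\bar\xi\bar z}$. For $|\xi|\ge\kappa$ define
\begin{equation}\label{W}
\begin{aligned}
\cF(W_\rho v)(\xi)&=\int_M(\Psi^N)^TU(v)\hat\Phi^N
=\sum_{i,j=0}^N\lambda^{-i}\bar\lambda^{-j}\,\cF\big(\Psi_i^TU(v)\hat\Phi_j\big)(\xi),\\
\Omega_\rho(\xi)&=a(\lambda)-\overline{a(\lambda)} .
\end{aligned}
\end{equation}
For $|\xi|<\kappa$ put $\cF(W_\rho v)=\cF v$ and $\Omega_\rho=0$.

All integrals in this proof are finite sums of monomials in $\lambda^{\pm1},\bar\lambda^{\pm1}$ times Fourier transforms of $H^\infty$ functions. On the plane they are taken in the sense of Plancherel. Integration by parts is valid, because it amounts to $\cF\partial=\xi\cF$ and $\cF\db=-\bar\xi\cF$.

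The term $i=j=0$ of (\ref{W}) is $\cF v$. Every other term is a multiplier of size $O(|\xi|^{-1})$, supported in $|\xi|\ge\kappa$, applied to $\beta_1v+\beta_2\bar v$ with controlled $\beta_1,\beta_2$. This gives (a) for large $\kappa$. Differentiating $\lambda$ and the $\beta_i$ in $t$ gives (c). The operators $\partial,\db,\Pi,\bar\Pi,G$ and complex conjugation preserve the property of having spectrum in a disc centred at $0$. Since the $\beta_i$ have bounded degree in $\rho,\bar\rho$, we obtain (d).

For (b), differentiate (\ref{triple}) at $\rho$ in the direction $v$, and denote this derivative by a dot. As $\dot D=-U(v)$,
\[
U(F'(\rho)v)=\cB U(v)-U(v)\cA+D\dot\cA-\dot\cB D .
\]
Insert this in (\ref{W}) and integrate by parts. For $|\xi|\ge\kappa$, the Fourier transform of $W_\rho F'(\rho)v-\Omega_\rho W_\rho v$ is $I_1+I_2$, where
\begin{align*}
I_1&=\int\big((\cB^*-a(\lambda))\Psi^N\big)^TU(v)\hat\Phi^N-\int(\Psi^N)^TU(v)\big(\cA-\overline{a(\lambda)}\big)\hat\Phi^N,\\
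I_2&=\int(D^*\Psi^N)^T\dot\cA\hat\Phi^N-\int(\Psi^N)^T\dot\cB D\hat\Phi^N .
\end{align*}
By (\ref{trunc}), $I_1$ is a sum of bounded symbols times $\cF(\beta v)$ or $\cF(\beta\bar v)$, with $\beta$ controlled. The operators $\dot\cA,\dot\cB$ have order at most $m$, and their coefficients have the form $\alpha'(\rho)v$ covered by (\ref{weak}). Hence $I_2$ is a sum of terms
\[
O(|\xi|^{m-N})\,\cF\big(\beta\,\alpha'(\rho)v\big),\qquad \beta\text{ controlled}.
\]
Since $m-N=-m$, both $I_1$ and $I_2$ contribute at most $C\|v\|_s$ to the norm in (b). For $|\xi|<\kappa$ the bound follows from (\ref{weak}) with $\alpha=F$.\done

\head{Lemma 4.} {\it Let $s\ge0$ be an integer and $\ep\ge0$. Suppose $\rho,v\in C^1([0,T];H^\infty)$ satisfy $\|\rho\|_{s+r}+\|\rho_t\|_{s+r}\le K$ and
$v_t=F'(\rho)v-\ep J^{2m}v+g$. Then
\begin{equation}\label{lin}
\|v(t)\|_s\le2e^{Ct}\Big(\|v(0)\|_s+\int_0^t\|g\|_s\,dt'\Big),\qquad C=C(s,K).
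\end{equation}}

\head{Proof.} Put $y=W_\rho v$. Lemma 3(a) with $n=s\pm m$ gives
\[
\mathrm{Re}\,(W_\rho J^{2m}v,W_\rho v)_s\ge\big(1-\tfrac12-\tfrac1{16}\big)\|v\|_{s+m}^2\ge0 .
\]
Also $\mathrm{Re}\,(\Omega_\rho y,y)_s=0$. Parts (b) and (c) now yield
$\frac12\frac d{dt}\|y\|_s^2\le C\|y\|_s^2+\frac54\|g\|_s\|y\|_s$.
Apply Gronwall's inequality and $\frac34\|v\|_s\le\|y\|_s\le\frac54\|v\|_s$.\done

The constant in (\ref{lin}) involves more derivatives of $\rho$ than the estimate controls. To obtain a closed nonlinear estimate, we linearize each dyadic block of the solution at its lower frequencies. We do this for the regularized equation
\begin{equation}\label{reg}
p_t=F(p)-\ep J^{2m}p,\qquad 0\le\ep\le1 .
\end{equation}

\head{Lemma 5.} {\it Let $p\in C^1([0,T];H^\infty)$ solve (\ref{reg}), with $\|p(t)\|_{s_0}\le K$. For every real $s\ge s_0$,
\begin{equation}\label{apriori}
\|p(t)\|_s\le C_s\,e^{C(s,K)t}\,\|p(0)\|_s .
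\end{equation}
Both constants are independent of $\ep$, and $C_s$ is independent of $K$.}

\head{Proof.} Let $P_0$ and $P_j$, $j\ge1$, be the sharp projections to $|\xi|\le1$ and $2^{j-1}<|\xi|\le2^j$. Fix $\ell$ with $n_02^{-\ell}\le\frac14$, and let $j_0\ge\ell$ be chosen below. For $j\le j_0$ put $y_j=P_jp$. For $j>j_0$ put
\[
\rho_j=P_{\le j-\ell}\,p,\qquad v_j=p-\rho_j,\qquad y_j=P_jW_jv_j,\qquad W_j=W_{\rho_j}.
\]
Here Lemma 3 is used with Sobolev index $0$. Its constants are uniform in $j$, because $s_0=r+2m$ and (\ref{reg}) give $\|\rho_j\|_r+\|\partial_t\rho_j\|_r\le C(K)$.

Summation of a geometric series shows that
\begin{equation}\label{hardy}
\sum_{j>j_0}2^{2j\tau}\|v_j\|_0^2\le C_\tau\|p\|_\tau^2\qquad(\tau>0).
\end{equation}
By Lemma 3(a), $\|y_j-P_jp\|_0\le C2^{-j}\|v_j\|_0$. Hence for $j_0=j_0(s,K)$ large, the energies
\[
\mathcal E_\tau=\sum_{j\ge0}2^{2j\tau}\|y_j\|_0^2,\qquad \tau=s,\ s+m,
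\]
are comparable to $\|p\|_\tau^2$, with constants independent of $K$.

Let $j>j_0$. By Lemma 3(d), $P_jW_j$ annihilates functions with spectrum in $|\xi|\le2^{j-2}$ or in $|\xi|\ge2^{j+1}$. The first case includes $\partial_t\rho_j$ and $J^{2m}\rho_j$. It also includes $F(\rho_j)$, since $F$ has degree at most $m+1\le n_0$. Therefore
\[
\partial_ty_j=P_j(\partial_tW_j)v_j+P_jW_j\big(F(\rho_j+v_j)-F(\rho_j)-\ep J^{2m}v_j\big).
\]
By (a) and (d), the function
\[
P_jW_jJ^{2m}v_j-J^{2m}y_j=P_j(W_j-1)J^{2m}P_{\le j+1}v_j-J^{2m}P_j(W_j-1)v_j
\]
has $L^2$ norm at most $C2^{(2m-1)j}\|v_j\|_0$. Using (\ref{quad}), (b) and (c), we find
\[
\big\|\partial_ty_j-\Omega_{\rho_j}y_j+\ep J^{2m}y_j\big\|_0\le C\big(1+\ep2^{(2m-1)j}\big)\|v_j\|_0 .
\]
For $j\le j_0$ we simply use $\|\partial_ty_j+\ep J^{2m}y_j\|_0\le\|F(p)\|_0\le C\|p\|_s$. Pair with $2^{2js}y_j$, sum over $j$ and apply (\ref{hardy}). The terms with $\Omega_{\rho_j}$ drop out, and
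\[
\frac{d}{dt}\mathcal E_s\le C(s,K,j_0)\|p\|_s^2-\ep\big(C_s^{-1}-C(s,K)2^{-j_0}\big)\|p\|_{s+m}^2 .
\]
For $j_0$ large the last bracket is positive, and (\ref{apriori}) follows.\done

\head{Proof of Theorem 1.} Replacing $a$ by $-a$ reverses time, so we consider $t\ge0$.

\emph{Smooth data.} Let $p_0\in H^\infty$ and $\ep>0$. The map $F$ loses $m$ derivatives, and the semigroup $e^{-\ep tJ^{2m}}$ gains any number less than $2m$ with a bound integrable in $t$. The contraction principle applied to Duhamel's formula gives a solution $p^\ep$ of (\ref{reg}) with values in $H^\infty$. It is smooth in $t$ and in parameters, and it continues as long as $\|p^\ep\|_{s_0}$ stays bounded.

Take $K>2C_{s_0}\|p_0\|_{s_0}$, and $T$ with $e^{C(s_0,K)T}\le2$. By Lemma 5 and continuity, $p^\ep$ exists on $[0,T]$ and $\|p^\ep\|_{s_0}\le K$ there. Lemma 5 then bounds $p^\ep$ in every $H^s$, uniformly in $\ep$.

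By (\ref{quad}), the difference $v=p^\ep-p^{\ep'}$ solves $v_t=F'(p^{\ep'})v+g$ with $\|g\|_0\le C(\|v\|_0+\ep+\ep')$. Lemma 4 and Gronwall's inequality give $\|v\|_0\le C(\ep+\ep')$. By interpolation, $p^\ep$ converges in every $C([0,T];H^s)$ to a solution of (\ref{main}) that satisfies (\ref{apriori}).

\emph{Uniqueness.} A solution in $C([0,T];H^{s_0})$ lies in $C^1([0,T];H^r)$. For $s=\ep=0$, estimate (\ref{lin}) extends to $\rho,v$ in the latter space: apply it to $P_{\le j}\rho$, $P_{\le j}v$ and let $j\to\infty$. Together with (\ref{quad}), it gives for any two solutions
\begin{equation}\label{lip}
\|p(t)-\tilde p(t)\|_0\le C\|p(0)-\tilde p(0)\|_0,
\end{equation}
where $C$ depends on $T$ and on their $H^{s_0}$ bounds.

\emph{Data in $H^s$.} We use the Bona-Smith argument \cite{BS}, in the dyadic form described in \cite{IT}. Let $p^j$ be the solution with data $P_{\le j}p_0$, and put $d_j=\sum_{i\le j}2^{i-j}\|P_ip_0\|_s$. This sequence is square summable. By (\ref{lip}) and (\ref{apriori}),
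\[
\|p^j-p^{j-1}\|_0\le C2^{-js}d_j,\qquad\|p^j-p^{j-1}\|_{s+1}\le C2^jd_j .
\]
So $\|P_i(p^j-p^{j-1})\|_s\le C2^{-|i-j|}d_j$, and $\|p^{n'}-p^n\|_s^2\le C\sum_{j>n}d_j^2$ for $n'>n$. Thus $p^n$ converges in $C([0,T];H^s)$ to a solution, uniformly for $p_0$ in compact sets. Each map $p_0\mapsto p^n$ is continuous, by (\ref{lip}), (\ref{apriori}) and interpolation. This proves (i).

\emph{Parameters.} A derivative of $p^\ep$ of any positive order in the parameters solves the equation of Lemma 4 with $\rho=p^\ep$. Its source is a polynomial expression in derivatives of lower order. By induction, all these derivatives are bounded in every $H^s$, uniformly in $\ep$. By (\ref{reg}), so are their time derivatives. Hence the limit is smooth, which is (ii).

\emph{Commutativity.} Let $p(t,\tau)$ be obtained by following $F_2$ for time $\tau$ and then $F_1$ for time $t$. By (ii) and Lemma 2, the function $v=p_\tau-F_2(p)$ solves $v_t=F_1'(p)v$ and vanishes at $t=0$. Lemma 4 gives $v=0$, so the flows commute by uniqueness. The conservation laws follow from Lemma 2.\done

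\section{Deformations of spheres and tori}

For integers $\alpha,\beta$, let $V^{\alpha,\beta}$ be the space of $f\in C^\infty(\C)$ such that $z^\alpha\bar z^\beta f$ is a smooth function of $\zeta=1/z$ near $\zeta=0$. It is the space of smooth sections of a line bundle on the sphere $\C\cup\{\infty\}$, and it carries the $C^\infty$ topology.

We use the Weierstrass representation \cite{PP,Kono,T06} in the following form. Let $\sigma=-1$. For solutions of $DX=0$ and $D^*Y=0$, the form
\[
\omega(Y,X)=Y_1X_1\,dz-Y_2X_2\,d\bar z
\]
is closed, and $\jmath X=(-\bar X_2,\bar X_1)^T$ is again a solution. If $X$ and $Y$ have no zeros, then
\begin{equation}\label{weier}
d\mathbf x=\big(\omega(Y,X),\ \omega(Y,\jmath X)\big)
\end{equation}
defines locally a conformal immersion into $\C^2=\R^4$. Its metric is $|X|^2|Y|^2|dz|^2$, and its Willmore integrand is $4|p|^2dx\,dy$.

Conversely, every conformal immersion of a Riemann surface $\Sigma$ arises locally in this way, uniquely up to a holomorphic change of gauge \cite[Theorem 1]{T06}. Thus $X_1,\bar X_2$ are sections of a holomorphic line bundle $E$, and $Y_1,\bar Y_2$ are sections of $K_\Sigma E^{-1}$. For closed $\Sigma$, the normal bundle has degree $\pm(2\deg E-\deg K_\Sigma)$. We consider two cases.

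\medskip
(S) $\Sigma=\C\cup\{\infty\}$ and $E=\mathcal O(k)$. Then
\[
p\in V^{-k,k+2}\subset H^\infty(\C),\qquad X\in V^{-k,0}\times V^{0,-k},\qquad Y\in V^{k+2,0}\times V^{0,k+2}.
\]

(T) $\Sigma=\C/\Lambda$ and the normal bundle is trivial. Then $E$ has degree zero and is given by constant multipliers, which a gauge factor $e^{\mathrm{const}\cdot z}$ makes real. So $p$ is periodic, $X$ has a real Floquet multiplier $\mu:\Lambda\to\R^*$, and $Y$ has the multiplier $\mu^{-1}$.

\head{Theorem 2.} {\it Let $a$ be any polynomial with $a(0)=0$, and let $p(t)$, $|t|\le T$, be the solution from Theorem 1 with $p_0\in H^\infty$.

(i) If $M=\C$ and $p_0\in V^{-k,k+2}$, then $p\in C^\infty([-T,T];V^{-k,k+2})$.

(ii) If $M$ is a torus, then for every Floquet multiplier the dimension of the space of solutions of $DX=0$ with that multiplier is independent of $t$.

(iii) Let $\sigma=-1$, and let $p_0,X_0,Y_0$ represent a smooth immersion of type (S) or (T). Then the system
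\begin{equation}\label{spin}
DX=0,\quad X_t=\cA X,\qquad D^*Y=0,\quad Y_t=-\cB^*Y
\end{equation}
has a unique smooth solution on $\Sigma\times[-T,T]$, in the same bundles, with these initial values. For small $|t|$, formula (\ref{weier}) defines a smooth family of conformal immersions of the closed surface $\Sigma$, and the Willmore functional is constant along it.}

\head{Remark 2.} No other closed oriented surface carries such a flow. Suppose a differential operator $A$ on $E$, of order $m\ge1$ in $\partial$, satisfies the structure equation $A_{\bar z}=[R,A]_+$. The right side has order at most $m-2$, so the two highest coefficients of $A$ are holomorphic. The highest is a nonzero section of $K_\Sigma^{-m}$, which forces genus $0$ or $1$. On a torus we may normalize it to $1$. The next coefficient then changes by $mg_z/g$ under a holomorphic change of frame $g$. It defines a holomorphic connection on $E$, so $\deg E=0$. For the low order flows, compare \cite{BPP,T06}.

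\medskip
The proof of Theorem 2 needs two more lemmas. Let $\cS_\nu$ be the space of smooth functions on $\C$ with $|\nabla^nf|\le C_n(1+|z|)^{-\nu-n}$ for all $n$. Put $V_\nu^{\alpha,\beta}=V^{\alpha,\beta}+\cS_\nu$, with the sum topology. Elements of $\cS_\nu$ are $C^n$ in $\zeta$ for $n<\nu$, so $\bigcap_\nu V_\nu^{\alpha,\beta}=V^{\alpha,\beta}$ as topological spaces.

\head{Lemma 6.} {\it For $\nu=\frac34,\frac54,\frac74,\dots$, the expression $F$ defines a continuous polynomial map $V_\nu^{-k,k+2}\to V_{\nu+1/2}^{-k,k+2}$.}

\head{Proof.} We have $V^{\alpha,\beta}\subset\cS_{\alpha+\beta}$. Since $\partial=-\zeta^2\partial_\zeta$, we also have $\partial V^{\alpha,\beta}\subset V^{\alpha+1,\beta}\subset V^{\alpha,\beta}$, and similarly for $\db$. Hence $\partial$ and $\db$ map $V_\nu^{\alpha,\beta}$ to $V_{\nu+1}^{\alpha,\beta}$, and
\[
V_\nu^{\alpha,\beta}\cdot V_\nu^{\alpha',\beta'}\subset V_{\nu+1/2}^{\alpha+\alpha',\beta+\beta'}\qquad\text{if }\alpha+\beta=\alpha'+\beta'=2 .
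\]

We claim that $\Pi:V_\tau^{2,2}\to V_\tau^{2,0}$ is continuous for non-integer $\tau>1$. The map $\db:V^{1,0}\to V^{1,2}$ is the Dolbeault operator of $\mathcal O(-1)$, hence an isomorphism, and its inverse is $G$ by Liouville's theorem. So $\Pi V^{2,2}\subset V^{2,0}$. For $f\in\cS_\tau$, choose an integer $n\ge0$ with $1<\tau-n<2$. Expansion of the Cauchy kernel gives
\[
Gf=\sum_{i=0}^{n-1}\frac{z^{-i-1}}{\pi}\int z^if\,dx\,dy+z^{-n}G(z^nf).
\]
Direct integration gives $G(z^nf)=O(|z|^{1+n-\tau})$ at infinity. Interior estimates for $\db$ on dyadic annuli give the corresponding bounds for its derivatives. Thus $Gf\in V^{1,0}_{\tau-1}$, and the claim follows.

Now let $p\in V_\nu^{-k,k+2}$, so that $q\in V_\nu^{k+2,-k}$. Induction in (\ref{ric}) gives $w_j\in V_\nu^{k+2,-k}$ and $h_j\in V_{\nu+1/2}^{2,0}$. Every term of $F(p)$ is $p$ or a derivative of $p$, times a monomial in the $h_j,\bar h_j$ and their derivatives. Since $a(0)=0$, each term contains a differentiation of $p$ or at least one of these factors. It therefore lies in $V_{\nu+1/2}^{-k,k+2}$.\done

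The evolution equations in (\ref{spin}) have principal parts such as $\partial^m$, and they cannot be solved for general smooth data. We solve them on the kernel of $D$ by a Lyapunov-Schmidt reduction.

\head{Lemma 7.} {\it Let $D(t)$ be a smooth family of elliptic operators between vector bundles on a closed surface. Suppose $D_t=\cB D-D\cA$ for smooth families of differential operators $\cA,\cB$. Then $\dim\ker D(t)$ is constant, and each element of $\ker D(0)$ extends uniquely to a smooth solution of $DX=0$, $X_t=\cA X$.}

\head{Proof.} Fix $t_0$. Let $\pi$ be the orthogonal projection to $\mathcal N=\ker D(t_0)$, and let $Z$ be a finite-dimensional space of smooth sections complementary to the range of $D(t_0)$. By ellipticity, the map
\[
(X,g)\longmapsto(D(t)X-g,\ \pi X),\qquad g\in Z,
\]
is bijective on smooth sections for $t$ near $t_0$, with inverse smooth in $t$. Write $(\Xi n,\Gamma n)$ for the preimage of $(0,n)$, $n\in\mathcal N$. Then
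\[
D\Xi=\Gamma,\qquad \pi\Xi=1,\qquad\ker D=\Xi(\ker\Gamma),\qquad\Gamma(t_0)=0 .
\]
Every section $f$ of the target bundle is uniquely $DX+\varpi f$ with $\pi X=0$ and $\varpi f\in Z$. The map $\varpi$ is the identity on $Z$. Also $\varpi D=\Gamma\pi$, because $DX=D(X-\Xi\pi X)+\Gamma\pi X$.

Differentiation of $\Gamma=D\Xi$ gives $\Gamma_t=D(\Xi_t-\cA\Xi)+\cB\Gamma$. Applying $\varpi$, we obtain
\[
\Gamma_t=\Gamma\,\pi(\Xi_t-\cA\Xi)+(\varpi\cB|_Z)\,\Gamma .
\]
This is a homogeneous linear ordinary differential equation for a finite matrix, so $\Gamma=0$ near $t_0$. The kernels therefore form a smooth vector bundle over the time interval. Since $D(\partial_t-\cA)=(\partial_t-\cB)D$, the operator $\partial_t-\cA$ is a connection on this bundle. Its parallel sections are the required solutions.\done

\head{Proof of Theorem 2.} (i) It suffices to argue on a shorter time interval whose length depends only on $a$ and on the $H^{s_0}$ bound, and then to iterate. For $\theta\in\C$ near $1$ put $p^\theta(z)=\bar\theta p(\theta z)$. The solution of (\ref{ric}) for $p^\theta$ is $w(\theta z,\lambda/\theta)$. Hence $p^\theta(t)$ solves (\ref{main}) with the polynomial $a(\lambda/\theta)$.

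As $p_0\in\cS_2$, the map $\theta\mapsto p_0^\theta$ is smooth into $H^\infty$. By Theorem 1(ii), so is $(t,\theta)\mapsto p^\theta(t)$. Differentiation at $\theta=1$ shows that every $(z\partial)^i(\bar z\db)^jp$ is continuous in $t$ with values in $L^2$. Sobolev's inequality on dyadic annuli then shows that $p$ is continuous with values in $\cS_1\subset V_{3/4}^{-k,k+2}$. By Lemma 6, the identity
\[
p(t)=p_0+\int_0^tF(p)\,dt'
\]
raises the index $\nu$ by $\frac12$ each time it is applied. So $p$ is continuous with values in $V^{-k,k+2}$, and the equation makes it smooth in $t$.

(ii) By (\ref{triple}), $D_t=\cB D-D\cA$, and all coefficients are periodic. Apply Lemma 7 to the flat bundle defined by the multiplier.

(iii) In case (S), $D$ is an elliptic operator on the sphere from $V^{-k,0}\times V^{0,-k}$ to $V^{-k,2}\times V^{2,-k}$. By (i) and the proof of Lemma 6, the coefficients of $A$ and $B$ lie in $V^{0,0}$. The upper right entries of $\cA,\cB$ have coefficients in $V^{-k,k+2}$, and the lower left entries have coefficients in $V^{k+2,-k}$. Since $\partial$ and $\db$ act on each $V^{\alpha,\beta}$ as smooth differential operators, $\cA$ and $\cB$ are smooth families of differential operators on the source and target bundles of $D$. In case (T) this is immediate. Lemma 7, applied to $D$ and to $D^*_t=D^*\cB^*-\cA^*D^*$, solves (\ref{spin}).

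By (\ref{real}), $\cA$ commutes with $\jmath$, so $\jmath X$ satisfies the same equations as $X$. Both forms in (\ref{weier}) are smooth and closed on $\Sigma$. On the sphere they are therefore exact. On a torus, $\omega(Y,X)$ is exact if and only if $\int Y_1X_1=\int Y_2X_2=0$. Let $e=\mathrm{diag}(1,0)=[D,\bar z]$. The commutator of (\ref{triple}) with $\bar z$ gives
\[
e\cA-\cB e=[\cB,\bar z]D-D[\cA,\bar z],
\]
and $[\cA,\bar z]$, $[\cB,\bar z]$ have periodic coefficients. Hence
\[
\frac d{dt}\int Y_1X_1=\int Y^T(e\cA-\cB e)X=0 .
\]
The commutator with $z$ treats $\int Y_2X_2$, and the same argument applies to $\jmath X$. So both forms stay exact. Finally, $X$ and $Y$ have no zeros for small $|t|$ by compactness, and the Willmore functional $4\|p\|_0^2$ is constant by Theorem 1(iii).\done

\section{Examples and the three-dimensional reduction}

From (\ref{ric}) and (\ref{L}),
\begin{gather*}
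h_1=\Pi(pq),\qquad h_2=-\Pi(pq_z),\qquad h_3=\Pi(pq_{zz}-pq\,h_1),\\
u_1=-h_1,\qquad u_2=-h_2,\qquad u_3=-h_3-h_1^2 .
\end{gather*}

\head{Example 1:} For $a=i\lambda^2$ we have $A=i(\partial^2-2h_1)$, and (\ref{main}) is equation (\ref{ds2}). For $\sigma=-1$ it has Taimanov's solution \cite{T22}
\[
p=\frac{i\,(z^2-2i(t-1))}{|z|^2+|z^2+2i(t-1)|^2}.
\]
This lies in $V^{0,2}$ for $t<1$ and becomes unbounded as $t\to1$. So Theorem 1 and Theorem 2(i) cannot be made global in time without further assumptions.

\head{Example 2:} The next two operators are
\begin{align*}
A_3={}&\partial^3-3h_1\partial-3\Pi(p_zq),\\
A_4={}&\partial^4-4h_1\partial^2-\Pi(6p_zq+2pq_z)\,\partial\\
&-\Pi(4p_{zz}q+2p_zq_z+2pq_{zz}-4pq\,h_1)+2h_1^2 .
\end{align*}
The linearization of the flow $t_{44}$ contains the term $-2\sigma p\,\Pi(p\bar v_{zz})$, which is of second order in $\bar v$. This is the kind of term that Lemma 3 removes.

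\head{Example 3:} Let $\sigma=-1$, let $p$ be real and let $a$ be odd. Then $D^*=-D$, so $\Psi(-\lambda)$ is a multiple of $\Phi(\lambda)$ by Lemma 1. It follows that
\[
L^*=-L,\qquad A^*=-A,\qquad -\cB^*=\cA,\qquad F(p)=2\,\mathrm{Re}\,A(p).
\]
This is the mNV hierarchy, and $a=\lambda^3$ gives (\ref{mnv}). Equation (\ref{reg}) preserves real functions, hence so does (\ref{main}). By uniqueness in (\ref{spin}), the relation $Y=X$ is preserved too, and it makes the second form in (\ref{weier}) real.

Every immersed sphere or torus in $\R^3$ has a representation of type (S) or (T) with real $p$ and $Y=X$; see \cite{T22}. Therefore every flow of the mNV hierarchy deforms every smooth immersed sphere or torus inside $\R^3$ for a short time, preserving its conformal class and its Willmore functional.

\section{Outlook}

The exponent $6m+2$ comes from a rough count of derivatives. We do not claim that it is optimal, and much lower exponents are known for the low order problems cited in Section 1. It would be interesting to find the true threshold for each $m$, and a continuation criterion that does not depend on $m$. The DS I hierarchy, in which $z$ and $\hat z$ are independent real variables, is not covered here. There $\partial\hat\partial^{-1}$ is unbounded on $L^2$, and a different argument is needed.

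\end{document}
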